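\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\vn}{VN}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Sat}{Sat}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\du}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\nor}[1]{\left\Vert #1\right\Vert}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Ideals and bimodules: an elementary proof]
{Ideals of $A(G)$ and masa-bimodules: an elementary proof of the
annihilator formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula $\Sat(J)^\perp=\Bim(J^\perp)$ of
Anoussis, Katavolos and Todorov, for every closed ideal $J$ of the Fourier
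algebra of a locally compact group $G$. It consists of an averaging identity
and one application of the Stone--Weierstrass theorem, and uses no irreducible
representations, completely bounded maps or crossed products. The same argument
yields their description of the weak* closed subspaces of $\cl B(L^2(G))$ that
are invariant under Schur multipliers and the action of $M(G)$.
\end{abstract}

\maketitle

\section{Introduction}\label{s_intro}

A function $u$ on a locally compact group $G$ gives rise to the function
$N(u)(s,t)=u(ts^{-1})$ on $G\times G$. Through this map, questions about the
Fourier algebra $A(G)$ become questions about bimodules over the multiplication
masa of $L^2(G)$. In particular, it underlies the equivalence between (local)
spectral synthesis and operator synthesis, proved by N. Spronk and L. Turowska
\cite{st} for compact groups and by J. Ludwig and L. Turowska \cite{lt} for
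second countable ones.

M. Anoussis, A. Katavolos and I. G. Todorov \cite{akt} extended this passage
from closed sets to arbitrary closed ideals $J\subseteq A(G)$. The functions
$N(u)$, $u\in J$, generate a closed bimodule $\Sat(J)$ in the predual $T(G)$ of
$\cl B(L^2(G))$, and the annihilator $J^\perp\subseteq\vn(G)$ generates a weak*
closed masa-bimodule $\Bim(J^\perp)$. Their main theorem
\cite[Theorem 3.2]{akt} states that, for second countable $G$,
\[
\Sat(J)^\perp=\Bim(J^\perp).
\]
It has since been applied to harmonic operators \cite{akt2} and to sets of
uniqueness \cite{tt}.

We know of two earlier proofs. The original one, which builds on \cite{st,lt},
expands an element of $T(G)$ along the irreducible representations of $G$. It
needs the description of invariant Schur multipliers as completely bounded
multipliers of $A(G)$, the weak* Haagerup tensor product, and estimates for
series of matrix coefficients. D. Andreou \cite[Section 6]{and} found a less
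technical proof, valid for all locally compact groups. He identifies the two
sides of the formula with the Fubini and the spatial crossed product of the
$\vn(G)$-comodule $J^\perp$. He then applies his theorem that these crossed
products agree, which rests on the non-degeneracy and saturation of
$L^\infty(G)$-comodules.

The proof given here needs neither theory. It takes place in $T(G)$, and the
only facts about $A(G)$ that it uses are that $A(G)$ is a Banach algebra and
that its dual is $\vn(G)$. Let $P:T(G)\to A(G)$ be the canonical quotient map.
If $h$ annihilates $\Bim(J^\perp)$, then $P((a\ot1)h)\in J$ for all
$a\in C_0(G)$. This says that the function
\[
(s,t)\mapsto\int_G\Phi(s,r)\,h(sr,tr)\,dr
\]
lies locally in $\Sat(J)$ whenever $\Phi(s,r)=b(s)a(sr)$ with $a,b\in C_0(G)$.
The integral is continuous in $\Phi$ for the \emph{uniform} norm, so the same
holds for every $\Phi\in C_0(G\times G)$. Letting $\Phi$ concentrate at $r=e$,
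we recover $h$.

Several ingredients are borrowed. Averaging the right translates of $h$, and
recovering $h$ with an approximate identity of $L^1(G)$, come from
\cite{st,lt,akt}. The expression of $N(P((a\ot b)h))$ as such an average appears
in the work of I. G. Todorov and L. Turowska \cite[proof of Theorem 3.4]{tt},
where it is combined with the representation theoretic lemmas of \cite{akt}.
The substitution $(s,r)\mapsto(s,sr)$ is the one that defines the fundamental
unitary of $G$, which is used throughout \cite{and}, and arguments of this kind
are classical in the duality theory of crossed products (see \cite{lan}). Our
contribution is to apply this substitution directly to the weight $\Phi$, which
makes the remaining machinery unnecessary.

Section \ref{s_prel} fixes notation, and Section \ref{s_ann} contains the proof
of the formula (Theorem \ref{th_main}). In Section \ref{s_inv} we obtain, from
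the same two steps, the characterisation of jointly invariant subspaces
\cite[Theorem 4.3]{akt}. No result of \cite{akt}, \cite{and} or \cite{tt} is
assumed.

\section{Preliminaries}\label{s_prel}

We fix an arbitrary locally compact group $G$, with left Haar measure $dr$ and
modular function $\Delta$. Every integrand below vanishes off a
$\sigma$-compact set, so Fubini's theorem applies without countability
assumptions on $G$. For a function $\xi$ on $G$, put $\xi_r(s)=\xi(sr)$. The
left and right regular representations on $L^2(G)$ are given by
$(\lambda_x\xi)(s)=\xi(x^{-1}s)$ and $\rho_r\xi=\Delta(r)^{1/2}\xi_r$. We write
$M_a$ for the operator of multiplication by $a\in L^\infty(G)$, and $[S]$ for
the linear span of a set $S$.

The projective tensor product $T(G)=L^2(G)\hat\ot L^2(G)$ consists of the sums
$h=\sum_n\xi_n\ot\eta_n$ with $\sum_n\nor{\xi_n}_2\nor{\eta_n}_2<\infty$, and
$\nor{h}_t$ is the infimum of the latter quantity. Its dual is $\cl B(L^2(G))$,
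with $\du{T}{\xi\ot\eta}_t=(T\xi,\bar\eta)$. Setting
$(\xi\ot\eta)(s,t)=\xi(s)\eta(t)$ embeds $T(G)$ injectively and contractively in
$L^2(G\times G)$; this is the inclusion of the trace class in the
Hilbert--Schmidt class. We may therefore treat elements of $T(G)$ as functions,
and check equalities between them almost everywhere.

For $h\in T(G)$, let $h_r(s,t)=h(sr,tr)$; clearly
$\nor{h_r}_t=\Delta(r)^{-1}\nor{h}_t$. The following facts are immediate for
elementary tensors, and extend to all $h\in T(G)$ by linearity and continuity.
\begin{itemize}
\item[(T1)] If $a,b\in L^\infty(G)$ and $T\in\cl B(L^2(G))$, then
\[
\nor{(a\ot b)h}_t\le\nor{a}_\infty\nor{b}_\infty\nor{h}_t
\quad\text{and}\quad
\du{M_bTM_a}{h}_t=\du{T}{(a\ot b)h}_t .
\]
\item[(T2)] The map $r\mapsto h_r$ is continuous from $G$ to $T(G)$.
\item[(T3)] $\chi_{L\times L}h\to h$ in $T(G)$ as $L$ increases through the
compact subsets of $G$.
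\end{itemize}
A subspace of $T(G)$ is a \emph{bimodule} if it is stable under multiplication
by $a\ot b$ for all $a,b\in L^\infty(G)$. A subspace of $\cl B(L^2(G))$ is a
\emph{masa-bimodule} if it is stable under the maps $T\mapsto M_bTM_a$. We set
\[
\cl E=\{f\ot g: f,g\in L^\infty(G)\text{ compactly supported}\},
\]
and note that $[\cl E]$ is dense in $T(G)$.

Let $\vn(G)$ be the von Neumann algebra generated by $\{\lambda_x:x\in G\}$.
We recall from \cite{eym} that the functions
$u(x)=(\lambda_x\xi,\bar\eta)$, where $\xi,\eta\in L^2(G)$, form a Banach
algebra $A(G)$ under pointwise operations, with $\nor{u}_A$ the infimum of
$\nor{\xi}_2\nor{\eta}_2$ over such representations. Its dual is $\vn(G)$,
with $\du{X}{u}_a=(X\xi,\bar\eta)$. Hence the formula
$P(h)(x)=\du{\lambda_x}{h}_t$ defines a contraction $P$ of $T(G)$ onto $A(G)$,
and
\begin{equation}\label{eq_dual}
\du{X}{h}_t=\du{X}{P(h)}_a,\qquad X\in\vn(G),\ h\in T(G).
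\end{equation}
Explicitly, $P(\xi\ot\eta)(x)=\int_G\xi(x^{-1}y)\eta(y)\,dy$. Taking
$x=ts^{-1}$ and substituting $y=tr$, we get
\begin{equation}\label{eq_np}
P(\xi\ot\eta)(ts^{-1})=\int_G\xi(sr)\eta(tr)\,dr,\qquad s,t\in G.
\end{equation}

\section{Ideals and their bimodules}\label{s_ann}

Two bimodules are attached in \cite{akt} to a closed ideal $J$ of $A(G)$. The
first is the weak* closed masa-bimodule generated by
$J^\perp\subseteq\vn(G)$, namely
\[
\Bim(J^\perp)=\overline{[M_bXM_a:X\in J^\perp,\ a,b\in L^\infty(G)]}^{\,w^*}.
\]
The second, $\Sat(J)$, is the closed bimodule in $T(G)$ generated by the
functions $N(u)\chi_{L\times L}$, where $u\in J$, $L\subseteq G$ is compact and
$N(u)(s,t)=u(ts^{-1})$. (These functions do belong to $T(G)$; see Lemma
\ref{l_av}(ii).) Since the elements of $\cl E$ are exactly the products
$(a\ot b)\chi_{L\times L}$, we have
\[
\Sat(J)=\overline{[N(u)k:u\in J,\ k\in\cl E]}^{\,\nor{\cdot}_t}.
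\]

\begin{theorem}\label{th_main}
For every locally compact group $G$ and every closed ideal $J$ of $A(G)$,
\[
\Sat(J)^\perp=\Bim(J^\perp).
\]
\end{theorem}

The proof has two steps. The first shows that (\ref{eq_np}), once cut off by an
element of $\cl E$, holds as an absolutely convergent integral in $T(G)$.

\begin{lemma}\label{l_av}
Let $k\in\cl E$, $h\in T(G)$ and $u\in A(G)$.
\begin{itemize}
\item[(i)] The map $r\mapsto kh_r$ is continuous from $G$ to $T(G)$, and
\[
\int_G\nor{kh_r}_t\,dr\le\nor{k}_t\nor{h}_t .
\]
\item[(ii)] $N(P(h))\,k=\int_G kh_r\,dr$, a Bochner integral in $T(G)$. In
particular, $N(u)k\in T(G)$ and $\nor{N(u)k}_t\le\nor{u}_A\nor{k}_t$.
\item[(iii)] $P(N(u)k)=u\,P(k)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $k=f\ot g$.

(i) Continuity follows from (T1) and (T2). For $\xi\in L^2(G)$, left invariance
of Haar measure gives
\[
\int_G\nor{f\xi_r}_2^2\,dr=\int_G|f(s)|^2\int_G|\xi(sr)|^2\,dr\,ds
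=\nor{f}_2^2\nor{\xi}_2^2 .
\]
If $h=\xi\ot\eta$, then $\nor{kh_r}_t=\nor{f\xi_r}_2\nor{g\eta_r}_2$, so the
estimate follows from the Cauchy--Schwarz inequality. For
$h=\sum_n\xi_n\ot\eta_n$, sum over $n$ and take the infimum over all
representations.

(ii) Both sides are bounded linear functions of $h$ with values in
$L^2(G\times G)$: the left side because $\nor{P(h)}_\infty\le\nor{h}_t$, and the
right side by (i). So we may take $h=\xi\ot\eta$ with $\xi,\eta\in C_c(G)$.
The integral can then be computed pointwise, and the identity is (\ref{eq_np})
multiplied by $k(s,t)$. For the last assertion, write $u=P(\xi\ot\eta)$, apply
(i), and take the infimum of $\nor{\xi}_2\nor{\eta}_2$.

(iii) Write $u=P(\xi\ot\eta)$ and let $x\in G$. By (ii),
\begin{align*}
P(N(u)k)(x)&=\int_G P(f\xi_r\ot g\eta_r)(x)\,dr\\
&=\int_G f(x^{-1}y)g(y)\left(\int_G\xi(x^{-1}yr)\eta(yr)\,dr\right)dy ,
\end{align*}
the double integral being absolutely convergent by the Cauchy--Schwarz
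inequality. By (\ref{eq_np}) the inner integral equals $u(x)$, so the right side
is $u(x)P(k)(x)$.
\end{proof}

The second step recovers $h$ from the functions $P((a\ot1)h)$.

\begin{proposition}\label{p_rec}
Let $J$ be a closed ideal of $A(G)$ and let $h\in T(G)$. If $P((a\ot1)h)\in J$
for all $a\in C_0(G)$, then $h\in\Sat(J)$.
\end{proposition}

\begin{proof}
Fix a compact set $L\subseteq G$ and put $k=\chi_{L\times L}$. By (T3), it is
enough to show that $kh\in\Sat(J)$. Define
\[
R:C_0(G\times G)\to T(G),\qquad
R(\Phi)=\int_G\big(\Phi(\cdot,r)\ot1\big)\,kh_r\,dr .
\]
The integrand is continuous in $r$ and, by (T1), has norm at most
$\nor{\Phi}_\infty\nor{kh_r}_t$. By Lemma \ref{l_av}(i), $R$ is a well defined
bounded linear map.

Suppose that $\Phi(s,r)=b(s)a(sr)$ with $a,b\in C_0(G)$. The integrand is then
$(b\chi_L\ot\chi_L)\,\big((a\ot1)h\big)_r$, so Lemma \ref{l_av}(ii) and the
hypothesis give
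\[
R(\Phi)=N\big(P((a\ot1)h)\big)\,(b\chi_L\ot\chi_L)\in\Sat(J).
\]
These functions $\Phi$ span a dense subspace of $C_0(G\times G)$. Indeed, the
functions $b\ot a$ do so by the Stone--Weierstrass theorem, and
$(s,r)\mapsto(s,sr)$ is a homeomorphism of $G\times G$. Therefore
$R(\Phi)\in\Sat(J)$ for every $\Phi\in C_0(G\times G)$.

Now take $\Phi(s,r)=b(s)\phi(r)$, where $b\in C_c(G)$ equals $1$ on $L$, and
$\phi\in C_c(G)$ is non-negative, has integral $1$ and is supported in a
neighbourhood $U$ of $e$. Then $R(\Phi)=\int_G\phi(r)\,kh_r\,dr$, and so
\[
\nor{R(\Phi)-kh}_t\le\sup_{r\in U}\nor{h_r-h}_t .
\]
By (T2), the right side tends to $0$ as $U$ shrinks to $e$. Thus
$kh\in\Sat(J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
By (T1) and (\ref{eq_dual}),
$\du{M_bXM_a}{h}_t=\du{X}{P((a\ot b)h)}_a$ for $X\in\vn(G)$. Since
$(J^\perp)_\perp=J$, it follows that
\begin{equation}\label{eq_pre}
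\Bim(J^\perp)_\perp=
\{h\in T(G):P((a\ot b)h)\in J\text{ for all }a,b\in L^\infty(G)\}.
\end{equation}
By Proposition \ref{p_rec}, this closed subspace is contained in $\Sat(J)$.
Conversely, let $u\in J$, $k\in\cl E$ and $a,b\in L^\infty(G)$. Then
$(a\ot b)k\in\cl E$, and Lemma \ref{l_av}(iii) gives
\[
P\big((a\ot b)N(u)k\big)=u\,P\big((a\ot b)k\big)\in J .
\]
So the space (\ref{eq_pre}) contains every $N(u)k$, and hence equals $\Sat(J)$.
As $\Bim(J^\perp)$ is weak* closed, taking annihilators completes the proof.
\end{proof}

A second description of $\Sat(J)$ is given in \cite[Proposition 3.1]{akt}. It
also follows from Lemma \ref{l_av}, so Theorem \ref{th_main} holds with either
definition.

\begin{corollary}\label{c_sat}
Multiplication by $N(u)$ is a bounded operator on $T(G)$ for every $u\in A(G)$,
and $\Sat(J)=\overline{[N(J)T(G)]}^{\,\nor{\cdot}_t}$ for every closed ideal $J$.
\end{corollary}

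\begin{proof}
By Lemma \ref{l_av}(ii), the bilinear map $(f,g)\mapsto N(u)(f\ot g)$, defined
for bounded compactly supported $f$ and $g$, extends to a bounded bilinear map
$L^2(G)\times L^2(G)\to T(G)$. It therefore induces a bounded operator on
$T(G)$. This operator agrees with multiplication by $N(u)$ on $[\cl E]$, and
hence everywhere, because both maps are continuous from $T(G)$ to
$L^2(G\times G)$. The second assertion follows from the density of $[\cl E]$.
\end{proof}

\begin{remark}
The proof in \cite{akt} also passes from weights depending on $sr$ to weights
depending on $r$. It does so by writing $\pi(r)=\pi(s)^{-1}\pi(sr)$ in matrix
form for each irreducible representation $\pi$, which produces infinite series
whose convergence in $T(G)$ must be proved. No exact expansion is needed,
however. For fixed $r$, the weight $\Phi(\cdot,r)$ is a function of $s$ alone,
so it acts on $T(G)$ with norm at most $\nor{\Phi}_\infty$, and uniform
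approximation suffices.
\end{remark}

\section{Jointly invariant subspaces}\label{s_inv}

We now apply Lemma \ref{l_av} and Proposition \ref{p_rec} to the second main
result of \cite{akt}. A \emph{Schur multiplier} is a bounded measurable function
$w$ on $G\times G$ with $wT(G)\subseteq T(G)$. Multiplication by $w$ is bounded
on $T(G)$, by the closed graph theorem, and its adjoint is denoted by $S_w$. A
measure $\mu\in M(G)$ acts on $\cl B(L^2(G))$ through the weak* integral
$\Gamma(\mu)(T)=\int_G\rho_rT\rho_r^*\,d\mu(r)$. Checking on elementary tensors,
we see that
\begin{equation}\label{eq_ad}
\du{\rho_r^*T\rho_r}{h}_t=\Delta(r)\du{T}{h_r}_t,
\qquad T\in\cl B(L^2(G)),\ h\in T(G),\ r\in G.
\end{equation}

The next lemma is \cite[Lemma 4.2]{akt}, with a different choice of ideal.

\begin{lemma}\label{l_inv}
Suppose that $V\subseteq T(G)$ is a closed bimodule and that $h_r\in V$ whenever
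$h\in V$ and $r\in G$. Then $J=\overline{P(V)}$ is an ideal of $A(G)$, and
$V=\Sat(J)$.
\end{lemma}

\begin{proof}
Let $k\in\cl E$. For $h\in V$, Lemma \ref{l_av}(ii) gives
$N(P(h))k=\int_Gkh_r\,dr\in V$. By the norm estimate in the same lemma,
$N(u)k\in V$ for all $u\in J$. Applying $P$ and Lemma \ref{l_av}(iii), we get
$uP(k)\in J$. Since $[P(\cl E)]$ is dense in $A(G)$, the space $J$ is an ideal,
and we have shown that $\Sat(J)\subseteq V$. Conversely, if $h\in V$ then
$P((a\ot1)h)\in P(V)\subseteq J$ for all $a\in C_0(G)$, so $h\in\Sat(J)$ by
Proposition \ref{p_rec}.
\end{proof}

\begin{theorem}\label{th_inv}
For a weak* closed subspace $\cl U$ of $\cl B(L^2(G))$, these conditions are
equivalent:
\begin{itemize}
\item[(i)] $S_w(\cl U)\subseteq\cl U$ and $\Gamma(\mu)(\cl U)\subseteq\cl U$ for
every Schur multiplier $w$ and every $\mu\in M(G)$;
\item[(ii)] $S_w(\cl U)\subseteq\cl U$ and $\rho_r\,\cl U\rho_r^*\subseteq\cl U$
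for every Schur multiplier $w$ and every $r\in G$;
\item[(iii)] $\cl U=\Bim(J^\perp)$ for some closed ideal $J$ of $A(G)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) Take $\mu=\delta_r$.

(ii)$\Rightarrow$(iii) Each $a\ot b$ with $a,b\in L^\infty(G)$ is a Schur
multiplier, so $\cl U_\perp$ is a closed bimodule. By (\ref{eq_ad}), it is stable
under the maps $h\mapsto h_r$. Lemma \ref{l_inv} gives $\cl U_\perp=\Sat(J)$ for
a closed ideal $J$, and then $\cl U=\Bim(J^\perp)$ by Theorem \ref{th_main}.

(iii)$\Rightarrow$(i) By Theorem \ref{th_main} and Corollary \ref{c_sat},
$\cl U$ is the annihilator of the set $N(J)T(G)$. This set is stable under
multiplication by Schur multipliers, so $S_w(\cl U)\subseteq\cl U$. It is also
stable under the maps $h\mapsto h_r$, because $(N(u)h)_r=N(u)h_r$. By
(\ref{eq_ad}), $\du{\rho_rT\rho_r^*}{h}_t=0$ for all $T\in\cl U$,
$h\in N(J)T(G)$ and $r\in G$. Integrating with respect to $\mu$ gives
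$\Gamma(\mu)(T)\in\cl U$.
\end{proof}

\end{document}
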